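\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bad}{\mathcal{B}}
\newcommand{\jet}{\mathbf{J}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{asmp}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{Shuffling cards by stirring alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deck of $m$ cards is carried around a square table by a random area-preserving flow. The cards are never gathered, toss no coins and do not diffuse. Each move of the flow is determined by one or two random real numbers. We ask how many moves make the left-to-right order of the cards uniform, given their exact starting positions, which may be any slightly perturbed configuration. The answer is about $\sqrt m$. For a cut-and-fold model we prove a total variation cutoff at $\sqrt{2\log_2 m!}$ moves. For Pierrehumbert's alternating sine shears, a standard smooth model of chaotic fluid mixing, the number of moves lies between $c\sqrt{m\log m}$ and $C\sqrt m\log m$. The law of the positions is still singular at these times, so the positions cannot be coupled to equilibrium. We instead treat the starting configuration as the seed of a hash function, and prove small ball estimates for the correlation functions of the flow.
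\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Two models of shuffling by stirring}
A deck of $m$ numbered cards lies scattered on the table $D=[0,1)^2$, each card being treated as a point. A dealer stirs the table. One move of the dealer is a random area-preserving map of $D$, applied to all the cards at once. After $t$ independent moves the cards are picked up from left to right. A spectator saw exactly where every card started, but did not see the moves. How large must $t$ be before the final order looks uniformly random to this spectator?

Diaconis and Pal \cite{DP} proposed spatial motion as a model of the smoosh shuffle, and proved an $O(\log m)$ mixing bound for their gather-and-spread dynamics. They were guided by the picture of particles in a stirred fluid, but they stress that their cards are not fluid particles. Each card tosses its own coin to decide whether to follow the hand, and nearby cards are collected at one point, where they become exchangeable. Their coupling rests on these devices. Here we remove both, and find out how fast the fluid motion shuffles by itself.

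Write $\TT=\rr/\ZZ$. Moves are numbered $0,1,\ldots,t-1$, and each is determined by one or two \emph{phases} in $\TT$. All phases are independent and uniform.

\begin{defn}\label{defn:fold} (\textbf{Cut-and-fold.})
The move with phase $\omega$ first cuts the table, by replacing $x$ with $x+\omega$ modulo one. It then stretches and folds it:
\[
(x,y)\mapsto
\begin{cases}
(2x,\ y/2), & x<1/2,\\
(2-2x,\ 1-y/2), & x\ge 1/2.
\end{cases}
\]
\end{defn}

\begin{defn}\label{defn:shear} (\textbf{Alternating shears} \cite{Pierre}.)
Fix any $A>0$. The move with phases $\alpha,\beta$ sends $(x,y)$ to $(x',y')$, where, modulo one,
\[
x'=x+\frac{A}{2\pi}\sin 2\pi(y-\alpha),\qquad y'=y+\frac{A}{2\pi}\sin 2\pi(x'-\beta).
\]
\end{defn}

The first model is the kneading of dough. The second is the flow of a divergence-free velocity field on the torus, alternately horizontal and vertical. Two cards at the same point never separate in either model, so some condition on the start is necessary.

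\begin{asmp}\label{asmp:start}
The starting positions $z=(z_1,\ldots,z_m)$ are independent of each other and of the moves. Each has a density bounded by $m^a$, where $a\ge0$ is a fixed integer.
\end{asmp}

The densities may vary with the card and with $m$. The case $a=0$ is a uniformly random spread. For large $a$ the assumption allows an arbitrary configuration, for instance a single pile, in which each card has been nudged by $m^{-100}$. This randomness is not hidden from the spectator. If $\gamma(t)$ lists the cards by increasing $x$-coordinate after $t$ moves, we measure mixing by
\[
d_m(t)=\E\,\norm{\mathrm{Law}\big(\gamma(t)\mid z\big)-\mathrm{Uni}}_{\mathrm{TV}},
\]
where $\mathrm{Uni}$ is the uniform law on the $m!$ permutations and the expectation is over $z$.

Section \ref{sec:general} gives a general lower bound, and reduces upper bounds to a small ball estimate for one correlation function. Sections \ref{sec:fold} and \ref{sec:shear} prove that estimate for the two models. The results are as follows, with limits taken as $m\to\infty$, uniformly under Assumption \ref{asmp:start}.

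\begin{thm}\label{thm:fold}
The cut-and-fold model has a cutoff at $t_*=\sqrt{2\log_2 m!}$. That is, for every $\epsilon\in(0,1)$,
\[
\min_{t\le(1-\epsilon)t_*}d_m(t)\to1\qquad\text{and}\qquad \sup_{t\ge(1+\epsilon)t_*}d_m(t)\to0 .
\]
\end{thm}

\begin{thm}\label{thm:shear}
For alternating shears there are constants $c,C>0$, depending only on $A$ and $a$, such that
\[
\min_{t\le c\sqrt{m\log m}}d_m(t)\to1\qquad\text{and}\qquad \sup_{t\ge C\sqrt m\,\log m}d_m(t)\to0 .
\]
\end{thm}

The square root has a simple explanation. In the cut-and-fold model, the phase of move $j$ is magnified $2^{t-j}$ times by the end. About $t-j$ of its binary digits therefore reach the final order, for a total of $t^2/2$ digits. A uniform permutation needs $\log_2m!$ digits. Theorem \ref{thm:fold} says that, to leading order, stirring wastes none of them. For $m=52$ the formula gives $t_*\approx21$, although the theorem is only asymptotic.

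The same count shows that the logarithmic rate of \cite{DP} is out of reach for any Lipschitz stirring with few degrees of freedom. See Remark \ref{rmk:k}. On the other hand, far fewer moves than cards are needed. For $t<m$ the law of the positions given $z$ is singular in both models, being carried by a set of too small a dimension. The order thus becomes uniform long before the positions can.

Two questions remain open. Theorem \ref{thm:shear} leaves a gap of $\sqrt{\log m}$. We conjecture a cutoff at $\sqrt{\log (m!)/\lambda}$, where $\lambda$ is the Lyapunov exponent per move. We also do not treat specific unperturbed starts, such as an exact grid.

\subsection{Review of literature}
The closest earlier work is \cite{DP}. White \cite{White} analyzes discrete versions of the smoosh by stopping times based on meetings between cards. Pemantle \cite{Pem} shuffles an array of $m$ cards by rotating random rectangles. His moves involve no stretching, and at least of order $m$ of them are needed. Cutoff has recently been proved for other spatial chains, including adjacent transpositions on a cycle \cite{Defant} and exclusion on tori \cite{HKS}. These chains have independent randomness at every site.

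Expanding maps have long been used to describe shuffles. Bayer and Diaconis \cite{BD} obtain the riffle shuffle by applying the doubling map to $m$ uniform points, and Lalley \cite{Lalley} studies other maps. There the starting points are hidden and supply all the randomness. In our setting they are public and supply none.

On the fluid side, Dolgopyat, Kaloshin and Koralov \cite{DKK} derive almost sure exponential mixing of stochastic flows from the two point motion. This has been carried out for the stochastic Navier--Stokes equations \cite{BBPS}, and by Blumenthal, Coti Zelati and Gvalani \cite{BCG} for Definition \ref{defn:shear}. We use the theorem of \cite{BCG} as an input. With molecular diffusion added, the same flow mixes in a time logarithmic in the diffusivity \cite{CIS}. Without diffusion, we know of no earlier bound for the joint mixing of a growing number of particles in such a flow.

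Several of our tools are borrowed. Proposition \ref{prop:hash} adapts the leftover hash lemma of Impagliazzo, Levin and Luby \cite{ILL}. Related second moment arguments give cutoff at an entropic time on random Cayley graphs \cite{HOT}. The rank count in Lemma \ref{lem:window} is Odlyzko's \cite{Odl}. Bounding a Jacobian with respect to the noise is the idea behind Malliavin calculus, and Pillai and Smith \cite{PS} used it for Kac's walk. The main new steps are the small ball estimates \eqref{eq:foldball} and \eqref{eq:shearball}, which are superexponential in the number of moves.

\section{Counting and hashing}\label{sec:general}

In this section the moves are i.i.d.\ area-preserving maps, invertible up to null sets. Let $X(w)\in[0,1)$ be the $x$-coordinate after $t$ moves of the point that started at $w$. Given the moves, $X(z_1),\ldots,X(z_m)$ are independent with densities at most $m^a$.

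\subsection{A general lower bound}

\begin{prop}\label{prop:count}
Suppose that each move is determined by $k$ phases. Suppose that, for some $\Lambda\ge1$, changing the phases of move $j$ by at most $\eta$ changes $X$ by at most $\Lambda^{t-j}\eta$ in $\TT$. Then, for $t\le m$,
\[
d_m(t)\ge1-\frac4{m^2}-\frac{\Lambda^{kt(t+1)/2}\,(2m^{a+5})^{kt}}{m!}.
\]
\end{prop}

\begin{proof}
Round the phases of move $j$ to multiples of $1/n_j$, where $n_j=\lceil\Lambda^{t-j}m^{a+5}\rceil$. Each $X(z_i)$ changes by at most $m^{-a-4}$. The order is unchanged unless two of these numbers are within $2m^{-a-4}$ of each other, or one is within $m^{-a-4}$ of zero in $\TT$. This has probability at most $4/m^2$. Otherwise $\gamma(t)$ belongs to a set that depends only on $z$ and has at most $\prod_jn_j^k$ elements.
\end{proof}

For cut-and-fold we may take $k=1$ and $\Lambda=2$. For shears we may take $k=2$ and some $\Lambda=\Lambda(A)$. This proves the lower bounds in Theorems \ref{thm:fold} and \ref{thm:shear}.

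\begin{rmk}\label{rmk:k}
If $\Lambda$ is bounded, mixing in $O(\log m)$ moves forces $k\ge cm/\log m$. A logarithmic rate thus needs nearly one new random number per card per move.
\end{rmk}

\subsection{A general upper bound}
For the rest of the paper put
\[
M=m^{a+3},\qquad \tau=m^{-3a-9}.
\]
Divide $[0,1)$ into $M$ equal intervals, called \emph{bins}. For a bin $I$, let $\psi_I=1_I-1/M$.

\begin{prop}\label{prop:hash}
Let $t=t(m)$. Let $G$ be an event, determined by the moves and possibly by extra randomness independent of $z$, with $\Prob(G)\to1$. Suppose that for every bin $I$ and every nonrandom measurable $\Psi:D\to[-1,1]$,
\begin{equation}\label{eq:ball}
\Prob\Big(G,\ \Big|\int_D\Psi(w)\,\psi_I(X(w))\,dw\Big|>\tau\Big)\le p,
\end{equation}
where $m!\,m^{2a+7}p\to0$. Then $\sup_{t'\ge t}d_m(t')\to0$, uniformly under Assumption \ref{asmp:start}.
\end{prop}

\begin{proof}
Given the first $t'-t$ moves, the positions at that time again satisfy Assumption \ref{asmp:start}. By convexity of total variation it suffices to treat $t'=t$.

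Let $H$ be the event that $G$ occurs and no two cards end in the same bin. Then $\Prob(H^c)\le\Prob(G^c)+1/m$. Put $q_z(\pi)=\Prob(H,\gamma(t)=\pi\mid z)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\big(2d_m(t)-\Prob(H^c)\big)_+^2\le m!\,\E\sum_\pi q_z(\pi)^2-2\Prob(H)+1.
\end{equation}
Take an independent copy of the moves and of $G$, marked with primes, and apply it to the same $z$. Then $\E\sum_\pi q_z(\pi)^2=\Prob(H,H',\gamma=\gamma')$.

Let $\varrho_i$ be the density of $z_i$. Given both sets of moves, the cards are independent, and card $i$ ends in the pair of bins $(I,I')$ with probability
\[
\nu_i(I,I')=\int\varrho_i\,1_I(X)\,1_{I'}(X').
\]
Apply \eqref{eq:ball} to the primed moves with $\Psi=m^{-a}\varrho_i1_I(X)$, conditionally on the unprimed ones. Apply it also to the unprimed moves with $\Psi=m^{-a}\varrho_i$. Outside a part of $G\cap G'$ of probability at most $2mM^2p$, we get
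\[
\nu_i(I,I')\le M^{-2}+2m^a\tau\le M^{-2}(1+m^{-2})\qquad\text{for all }i,I,I'.
\]
On $H\cap H'$ both orders are determined by the bins. If all the bins were independent and uniform, the chance of no ties and equal orders would be at most $1/m!$. Hence
\[
m!\,\Prob(H,H',\gamma=\gamma')\le(1+m^{-2})^m+2mM^2\,m!\,p\to1,
\]
and the right side of \eqref{eq:cs} tends to zero.
\end{proof}

\section{Cutoff for the one-dimensional cut-and-fold model}\label{sec:fold}

Only the $x$-coordinate matters here. Let $\norm x$ be the distance from $x$ to $\ZZ$. Move $j$ acts on $\TT$ by
\[
f_j(x)=2\norm{x+\omega_j}\equiv 2s_j\,(x+\omega_j)\pmod 1,
\]
where $s_j=1$ if $x+\omega_j\in[0,1/2)$ modulo one, and $s_j=-1$ otherwise. Fix a bin $I$ and put
\[
b_j=\psi_I\circ f_{t-1}\circ\cdots\circ f_j,\qquad R_j(u)=\int_\TT b_j(x)b_j(x+u)\,dx .
\]
The function $b_j$ has mean zero, is bounded by one, and depends only on $\omega_j,\ldots,\omega_{t-1}$. We will show that almost all of its translates are nearly orthogonal to it. We then show that a correlation between $b_0$ and a given function imposes about one constraint of precision $2^{-(t-j)}$ for each move $j$.

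\subsection{Itineraries}
Consider $N$ consecutive moves, and relabel their phases $\omega_0,\ldots,\omega_{N-1}$. The \emph{itinerary} of $x$ is the vector $\sigma\in\{\pm1\}^N$ with $\sigma_i=s_is_{i+1}\cdots s_{N-1}$, the signs being taken along the orbit of $x$. Let $x_N$ be the final position. For any fixed phases the following hold.
\begin{enumerate}
\item[(I1)] Modulo one, $x_N=2^N\sigma_0x+\ell_\sigma(\omega)$, where $\ell_\sigma(\omega)=\sum_{i<N}2^{N-i}\sigma_i\omega_i$.
\item[(I2)] If $x$ is uniform, then $\sigma$ and $x_N$ are independent and uniform.
\item[(I3)] At most $2^{N+1}$ breakpoints cut $\TT$ into arcs on which $\sigma$ is constant. Each arc is mapped affinely onto a subinterval of $[0,1]$.
\end{enumerate}
The first two follow by induction on $N$. For the third, move $i$ has two creases, each with at most $2^i$ preimages. We also use a standard fact about Haar measure.
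\begin{enumerate}
\item[(I4)] Linearly independent linear forms with integer coefficients, evaluated at a uniform point of a torus, are independent and uniform on $\TT$.
\end{enumerate}

\begin{lemma}\label{lem:four}
There are absolute constants $c,C>0$ with $\E\int R_j^2\le C2^{-c(t-j)}$.
\end{lemma}

\begin{proof}
We start with two cards. Their distance $d\in(0,1/2]$ is a Markov chain. The shorter arc between them contains a crease with probability $2d$, at a uniform position. So the transition measure from $d$ is the image under $\norm\cdot$ of
\[
(1-2d)\,\delta_{2d}+\mathrm{Leb}|_{(0,2d)} .
\]
The uniform law $\pi$ on $(0,1/2)$ is stationary. For $d\ge1/4$ the transition measure dominates $\pi/2$. Remove this component for such $d$, and call the remaining kernel $K$. Let $V(d)=d^{-1/4}\ge1$. For $d<1/4$,
\[
KV(d)=(2d)^{-1/4}(1+2d/3)\le0.99\,V(d).
\]
For $d\ge1/4$ and $u=1-2d$,
\[
KV(d)=u^{3/4}+\int_u^{1/2}V\le\tfrac43\,2^{-3/4}\le0.99\,V(d).
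\]
After $k$ moves the law of the distance is therefore a multiple of $\pi$ plus a measure of mass at most $0.99^kV(d)$. The last move begins with a uniform cut, so $\E\,b_{t-1}(x)b_{t-1}(y)$ is a function of $\norm{x-y}$ with $\pi$-mean zero. It follows that
\[
|\E\,b_j(x)b_j(y)|\le0.99^{t-j-1}\norm{x-y}^{-1/4}.
\]
If $b_j'$ is an independent copy of $b_j$, then
\begin{equation}\label{eq:tensor}
\norm{\E\,b_j^{\otimes4}}_2^2=\E\langle b_j,b_j'\rangle^4\le\E\langle b_j,b_j'\rangle^2=\norm{\E\,b_j^{\otimes2}}_2^2\le C\,0.99^{2(t-j)} .
\end{equation}

Now $\int R_j^2$ is the mean of $\prod_{p=1}^4b_j(x^p)$, where $(x^1,x^2,x^3,x^4)=(x,x+u,y,y+u)$ and $x,y,u$ are independent and uniform. Run these four points for $k$ moves, with itineraries $\sigma^p$. Put $\chi=(1,-1,-1,1)$. By (I1),
\[
\sum_p\chi_p\sigma_0^p\,x_k^p=\sum_{i<k}2^{k-i}n_i\,\omega_i,\qquad n_i=\sum_p\chi_p\sigma_0^p\sigma_i^p .
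\]
If $n_i=0$, the first three of its four terms are not all equal. Since $x^1,x^2,x^3$ are independent and uniform, (I2) shows that all the $n_i$ vanish with probability at most $(3/4)^{k-1}$.

For fixed itineraries with some $n_i\ne0$, the four expressions (I1) are linearly independent forms in $(x,y,u,\omega)$. Indeed, $x,y,u$ give rank three, and the only relation they leave is the displayed one. By (I4) and a sum over itineraries, this part of the law of $(x_k^p)_p$ has density at most $16^k$. The later moves are independent of it, so
\[
\E\int R_j^2\le(3/4)^{k-1}+16^k\norm{\E\,b_{j+k}^{\otimes4}}_2 .
\]
Use \eqref{eq:tensor}, and take $k$ to be a small fixed fraction of $t-j$.
\end{proof}

\subsection{Near orthogonality of translates}
For $\theta\in(0,1)$ define
\[
\bad_j(\theta)=\Big\{(r,v)\in\{\pm1\}\times\TT:\ \sup_J\Big|\int_Jb_j(x)\,b_j(rx+v)\,dx\Big|>\theta\Big\},
\]
where $J$ runs over arcs, including $\TT$ itself. Let $|\bad_j(\theta)|$ be its measure under the uniform probability. For fixed $J$ and $r$, the mean square over $v$ of the integral is
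\[
\int_J\int_Jb_j(x)b_j(x')R_j(x-x')\,dx\,dx'\le\norm{R_j}_2 .
\]
Every arc is within measure $\theta/2$ of one of $C\theta^{-2}$ fixed arcs. Chebyshev's inequality and Lemma \ref{lem:four} give, with a new absolute constant $c_0>0$,
\begin{equation}\label{eq:weak}
\E|\bad_j(\theta)|\le C\theta^{-4}2^{-c_0(t-j)} .
\end{equation}
The next lemma improves the rate $c_0$ to the sharp rate one.

\begin{lemma}\label{lem:recursion}
Let $j+N\le t$, $\bad'=\bad_{j+N}(\theta/10)$ and $w=\log_2(8/\theta)$. Then
\[
\E\big[\,|\bad_j(\theta)|\ \big|\ \omega_{j+N},\ldots,\omega_{t-1}\big]\le16\,\theta^{-1}N^{w}2^{-N}|\bad'|+16\cdot9^N|\bad'|^2 .
\]
\end{lemma}

\begin{proof}
Let $x'=rx+v$. Let $\sigma,\sigma'$ be the itineraries of $x,x'$ for the $N$ moves starting with move $j$. By (I1), $x_N'=r'x_N+v'$, where $r'=r\sigma_0\sigma_0'$ and
\begin{equation}\label{eq:form}
\sigma_0'v'=2^Nv+\sum_{i<N}2^{N-i}c_i\,\omega_i,\qquad c_i=\sigma_0'\sigma_i'-r\sigma_0\sigma_i\in\{0,\pm2\}.
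\end{equation}
By (I3), any arc $J$ splits into at most $5\cdot2^N$ arcs on which $\sigma$ and $\sigma'$ are constant. An arc with $(r',v')\notin\bad'$ contributes at most $2^{-N}\theta/10$ to $\int_Jb_j(x)b_j(x')\,dx$. Hence, if $(r,v)\in\bad_j(\theta)$, the set $S=\{x:(r',v')\in\bad'\}$ has measure greater than $\theta/2$.

Call $c$ \emph{sparse} if $c_i\neq0$ for at most $w$ indices $i\ge1$. When $c_i\ne0$ we have $\sigma_0'\sigma_i'=c_i/2$. So, by (I2), any one nonsparse value of $c$ is taken on a set of $x$ of measure at most $\theta/8$. This leaves two cases.

\emph{Case 1: $c$ is sparse on a part of $S$ of measure at least $\theta/4$.} Fix the phases, and choose $r,v,x$ independently and uniformly. Then $x$ and $x'$ are independent and uniform. By (I2), the events $\{c_i\ne0\}$, $i\ge1$, are independent with probability $1/2$, and $v'$ is uniform and independent of $(r,\sigma,\sigma')$. Therefore
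\[
\Prob(c\text{ sparse},\ x\in S)\le N^w2^{1-N}\cdot2|\bad'| .
\]
By Markov's inequality, the pairs $(r,v)$ in Case 1 have measure at most the first term of the lemma.

\emph{Case 2: $c$ takes two different values on $S$.} The two forms \eqref{eq:form} in $(v,\omega)$ are linearly independent, since they differ and have the same nonzero coefficient of $v$. Both must take values in the set of $u$ with $(\pm1,\pm u)\in\bad'$ for some choice of signs. That set has measure at most $4|\bad'|$. Now (I4) and a union bound over at most $9^N$ pairs of vectors give the second term.
\end{proof}

From now on $t=\lceil(1+\epsilon)t_*\rceil$. Let $L_0=\lceil7/c_0\rceil$, fix an integer $L>L_0$, and put $N=\lfloor t/L\rfloor$ and $L_1=L-L_0$. Note that $\log^2m=o(N)$.

\begin{cor}\label{cor:good}
Let $\theta\ge m^{-C}$ for a fixed $C$. With probability tending to one, for all bins and all $0\le i\le L_1$,
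\begin{equation}\label{eq:good}
|\bad_{iN}(\theta)|\le2^{-(L_1-i+5)N}.
\end{equation}
\end{cor}

\begin{proof}
We bound the larger sets $\bad_{iN}(10^{-i}\theta)$ by downward induction on $i$. For $i=L_1$, the estimate \eqref{eq:weak} gives the bound $2^{-6N}$, except with probability $o(1/M)$. As long as $|\bad'|\le2^{-5N}\le18^{-N}$, the right side of Lemma \ref{lem:recursion} is at most $2^{-N+o(N)}|\bad'|$. By Markov's inequality, each step then multiplies the bound by $2^{-N+o(N)}$, except with conditional probability $1/(mM)$. There are at most $L$ steps and $M$ bins.
\end{proof}

\subsection{The small ball estimate}

\begin{lemma}\label{lem:window}
Let $j+N\le t$, $2^{2-N}<\theta<1$ and $q=\lceil N-\log_2(4/\theta)\rceil$. For every nonrandom measurable $F:\TT\to[-1,1]$,
\[
\Prob\Big(\Big|\int Fb_j\Big|>\theta\ \Big|\ \omega_{j+N},\ldots,\omega_{t-1}\Big)\le\Big(C\theta^{-5}\,4^N\,|\bad_{j+N}(2^{-13}\theta^4)|\Big)^q .
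\]
\end{lemma}

\begin{proof}
Write $b=b_{j+N}$. We first bound the set of translates of $b$ that correlate with a given function. Let $|\widetilde F|\le1$, and let $U$ be the set of $u$ with $|\int\widetilde F(y)b(y+u)\,dy|>\eta$. Integrate over $u\in U$ with suitable signs and apply Cauchy--Schwarz:
\[
\eta^2|U|^2\le\int_U\int_U|R_{j+N}(u-u')|\,du\,du'\le\tfrac12\eta^2|U|^2+2|U|\,|\bad_{j+N}(\eta^2/2)| .
\]
Thus
\begin{equation}\label{eq:pack}
|U|\le4\eta^{-2}|\bad_{j+N}(\eta^2/2)| .
\end{equation}

Choose $\kappa\in[\theta/32,\theta/16]$ with $1/\kappa$ an integer, and divide $\TT$ into fixed cells of length $\kappa2^{-N}$. The cells with a breakpoint in their interior have total length at most $\theta/8$. Suppose that $|\int Fb_j|>\theta$. Then the uncut cells on which the average of $Fb_j$ exceeds $\theta/2$ in absolute value have total length at least $\theta/4$.

On such a cell $J$, with itinerary $\sigma$, (I1) shows that $\ell_\sigma(\omega)$ lies in the set
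\[
U(J,\sigma)=\Big\{u:\ \Big|\frac1{|J|}\int_JF(x)\,b(2^N\sigma_0x+u)\,dx\Big|>\frac\theta2\Big\}.
\]
This set does not depend on the $N$ phases. After the substitution $y=2^N\sigma_0x$, its measure is bounded by \eqref{eq:pack} with $\eta=\theta^2/64\le\kappa\theta/2$.

By (I2), at least $2^N\theta/4$ different itineraries occur on these cells. A linear subspace of dimension $d$ contains at most $2^d$ sign vectors, because some $d$ coordinates determine the rest \cite{Odl}. So $q$ of the itineraries are linearly independent, and so are their forms $\ell_\sigma$. Apply (I4), and sum over at most $(4^N/\kappa)^q$ choices of $q$ cells and $q$ itineraries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fold}]
It remains to verify \eqref{eq:ball}. Integrating out $y$, we may suppose that $\Psi$ is a function of $x$. The function $b_0$ has at most $2^{t+1}$ jumps. Replacing $\Psi$ by its averages over dyadic intervals of length $4^{-t}$ therefore changes $\int\Psi b_0$ by $O(2^{-t})$. Make this replacement.

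Suppose that $|\int\Psi b_0|>\tau-O(2^{-t})$, and let $j\le t$. One of the at most $2^{j+1}$ arcs given by (I3) for the first $j$ moves carries at least its share of the integral. Changing variables on it gives an interval $J\subset[0,1]$, a number $x_0\in\TT$ and a sign such that
\[
\Big|\int_J\Psi(x_0\pm2^{-j}y)\,b_j(y)\,dy\Big|>\tau/3 .
\]
Round $x_0$ and the endpoints of $J$ to multiples of $2^{-4t}$. Since $\Psi$ has variation at most $2\cdot4^t$, the error is $O(2^{-t})$. So there is a \emph{nonrandom} family $\mathcal F_j$ of at most $2^{13t}$ functions bounded by one for which the event
\[
E_j=\Big\{\Big|\int Fb_j\Big|>\tau/4\ \text{ for some }F\in\mathcal F_j\Big\}
\]
occurs. This holds for every $j$ at once, and $E_j$ depends only on $\omega_j,\ldots,\omega_{t-1}$.

Let $G_i$ be the event that \eqref{eq:good} holds at index $i$ for all bins, with $\theta=2^{-13}(\tau/4)^4$. It depends only on the phases from $iN$ on. Let $G=\bigcap_iG_i$, so that $\Prob(G)\to1$. For $i<L_1$, Lemma \ref{lem:window} shows that on $G_{i+1}$,
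\[
\Prob\big(E_{iN}\mid\omega_{(i+1)N},\ldots,\omega_{t-1}\big)\le2^{13t}\,2^{-(L_1-i)Nq},\qquad q=N-O(\log m).
\]
Integrate out the blocks of phases in the order $i=0,1,\ldots,L_1-1$. This gives \eqref{eq:ball} with
\begin{equation}\label{eq:foldball}
p=2^{13tL-NqL_1^2/2}=2^{-(1-L_0/L)^2t^2/2+o(t^2)} .
\end{equation}
Since $2^{t^2/2}\ge(m!)^{(1+\epsilon)^2}$, a large enough $L$ gives $p\le(m!)^{-1-\epsilon}$. Proposition \ref{prop:hash} completes the proof.
\end{proof}

\section{Estimates on the mixing time of shuffling for alternating shears}\label{sec:shear}

Rescale the table to $(\rr/2\pi\ZZ)^2$, keeping its total measure equal to one. A move is now
\[
x'=x+A\sin(y-\alpha),\qquad y'=y+A\sin(x'-\beta).
\]
The same formulas define it on $\rr^2$ and on $\mathbb C^2$. We use the following result.

\begin{thm}[{\cite[Theorem 1.1]{BCG}}]\label{thm:bcg}
There are a constant $c_1>0$ and an integrable random variable $Z$ such that, almost surely, the composition $g_j$ of the first $j$ moves satisfies
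\[
\Big|\int\varphi\cdot(\psi\circ g_j)\Big|\le Ze^{-c_1j}\norm\varphi_{H^1}\norm\psi_{H^1}
\]
for all $j$ and all $\varphi,\psi\in H^1$ of mean zero.
\end{thm}

With a constant $K$ to be chosen at the end, put
\[
N=2\lceil K\sqrt m\log m\rceil,\qquad n=\Big\lfloor\frac{N}{64\log(8/\tau)}\Big\rfloor .
\]
Below $m$ is large, so that $n\log n\le N$ and $n=o(N)$. Constants $C$ depend only on $A$ and $a$. We show that the first $N$ moves can displace $n$ typical points, and tangent vectors at them, in every direction. The remaining moves make the test function oscillate rapidly. Together these facts control a moment of order $2n$.

By induction and Cauchy's estimates, for $j\le N$ the derivatives of orders one to four of $g_j^{\pm1}$, in the point and the phases, are at most $e^{CN}$. This remains true within distance $e^{-CN}$ of the real domain.

For $\mathbf w=(w_1,\ldots,w_n)$, let $\jet_{\mathbf w}\varphi\in\rr^{6n}$ list the partial derivatives of $\varphi$ of order at most two at these points. Writing $w_i=(x_i,y_i)$, define
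\[
W(\mathbf w)=\max_i\prod_{l\ne i}\frac{2}{|e^{\ii y_i}-e^{\ii y_l}|}.
\]

\begin{lemma}\label{lem:one}
Let $\varphi(x,y)=\sin(y'-\alpha')$, where $y'$ is as above and $\alpha,\beta,\alpha'$ are independent and uniform. If $W(\mathbf w)\le e^N$, then every unit vector $\xi\in\rr^{6n}$ satisfies
\[
\Prob\big(|\langle\xi,\jet_{\mathbf w}\varphi\rangle|\ge e^{-CN}\big)\ge1/2 .
\]
\end{lemma}

\begin{proof}
Write $\mathcal L(h)=\langle\xi,\jet_{\mathbf w}h\rangle$, extended linearly to complex $h$. Let $J_k$ denote the Bessel functions of the first kind. Two applications of $e^{\ii u\sin\vartheta}=\sum_kJ_k(u)e^{\ii k\vartheta}$ give
\begin{equation}\label{eq:bessel}
e^{\ii y'}=\sum_{k,\ell}J_k(A)J_\ell(kA)\,e^{-\ii k\beta-\ii\ell\alpha}\,e^{\ii kx+\ii(\ell+1)y}.
\end{equation}
Recall that $J_\ell(u)\sim(u/2)^\ell/\ell!$ as $\ell\to\infty$. So there are $k_0,\ell_0\ge1$, depending only on $A$, such that $|J_k(A)J_\ell(kA)|\ge e^{-CN}$ on the range
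\begin{equation}\label{eq:range}
k_0\le k\le k_0+2,\qquad \ell_0\le\ell\le\ell_0+3n .
\end{equation}

Choose $i$ such that the part $\xi^{(i)}\in\rr^6$ of $\xi$ belonging to $w_i$ has $|\xi^{(i)}|^2\ge1/n$. Put
\[
h(x,y)=e^{\ii k_0x+\ii(\ell_0+1)y}\prod_{l\ne i}\Big(\frac{e^{\ii y}-e^{\ii y_l}}{e^{\ii y_i}-e^{\ii y_l}}\Big)^3 .
\]
This function vanishes to third order at the other points and has modulus one at $w_i$. Its Fourier coefficients have absolute sum at most $W^3$. Since $e^{\ii x},e^{\ii y}$ are local coordinates, there is a quadratic polynomial $Q$ in them, with coefficients at most $e^{CN}$, such that the derivatives of $hQ$ of order at most two at $w_i$ are the entries of $\xi^{(i)}$. Then $\mathcal L(hQ)\ge1/n$. Hence $|\mathcal L(e^{\ii kx+\ii(\ell+1)y})|\ge e^{-CN}$ for some $k,\ell$ in the range \eqref{eq:range}.

Consider $\mathcal L(\varphi)$ as a function of $(\alpha,\beta,\alpha')$. By \eqref{eq:bessel}, for an integer $d$ with $N\le d\le CN$, it has a Fourier coefficient of modulus at least $e^{-d}$ whose three frequencies are at most $d$ in modulus. It is entire, and is at most $Cn$ when the imaginary parts are at most $14$. So its Fourier truncation $P$ to frequencies at most $d$ satisfies
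\[
|\mathcal L(\varphi)-P|\le Cne^{-14d},\qquad |P|\le e^d .
\]
Mahler's inequality \cite{Mahler} says that each coefficient of a polynomial in three variables, of degree at most $2d$ in each, is at most $2^{6d}$ times the geometric mean of its modulus on the unit torus. It gives $\E\log|P|\ge-6d$. Markov's inequality, applied to $d-\log|P|\ge0$, shows that $|P|\ge e^{-13d}$ with probability at least $1/2$.
\end{proof}

Let $\varphi_j(w)=\sin(y_j(w)-\alpha_j)$, where $y_j(w)$ is the second coordinate of $g_j(w)$ and $\alpha_j$ is the first phase of move $j$. Call $\mathbf w$ \emph{regular} if
\[
\sum_{j<N}\langle\xi,\jet_{\mathbf w}\varphi_j\rangle^2\ge e^{-C_0N}|\xi|^2\qquad\text{for all }\xi\in\rr^{6n}.
\]

\begin{lemma}\label{lem:regular}
For a suitable $C_0$, with probability tending to one over the first $N$ moves, the irregular tuples have measure at most $e^{-N/32}$.
\end{lemma}

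\begin{proof}
Choose $\mathbf w$ uniformly and independently of the moves. By Markov's inequality it suffices to show that $\mathbf w$ is irregular with probability at most $2e^{-N/16}$.

Each $g_j\mathbf w$ is uniform, so $\E\,W(g_j\mathbf w)^{1/2}\le nC^n$. Thus $W(g_j\mathbf w)\le e^N$ for all $j<N$, except with probability $e^{-N/4}$.

Let $j$ be even and put $v_j=\jet_{\mathbf w}\varphi_{j+1}$. We have $\varphi_{j+1}=\varphi\circ g_j$, with $\varphi$ as in Lemma \ref{lem:one} for the phases $\alpha_j,\beta_j,\alpha_{j+1}$. By the chain rule, $v_j$ is obtained from $\jet_{g_j\mathbf w}\varphi$ by a matrix which, like its inverse, has norm at most $e^{CN}$. Hence there is $\theta=e^{-CN}$ with the following property. If $W(g_j\mathbf w)\le e^N$, and $\xi$ is a unit vector determined by $\mathbf w$ and the first $j$ moves, then $|\langle\xi,v_j\rangle|\ge\theta$ with conditional probability at least $1/2$.

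Put $\eta=\theta e^{-N}$ and
\[
S_j=\eta^2\,\mathrm{Id}+\sum_{i<j,\ i\text{ even}}v_iv_i^{T}.
\]
Let $\xi_j$ be a unit eigenvector for the least eigenvalue of $S_j$. Call an even $j<N$ a success if $|\langle\xi_j,v_j\rangle|\ge\theta$ or $W(g_j\mathbf w)>e^N$. By Hoeffding's inequality there are at least $N/8$ successes, except with probability $e^{-N/16}$.

Suppose that neither exception occurs and that the least eigenvalue of $S_N$ is at most $2\eta^2$. The same is then true of every $S_j$. At each success,
\[
\frac{\det S_{j+2}}{\det S_j}=1+v_j^TS_j^{-1}v_j\ge\frac{\theta^2}{2\eta^2}\ge e^N .
\]
But $|v_j|\le e^{CN}$, so $\det S_N/\det S_0\le e^{CNn}$. This forces $N/8\le Cn$, which is false. Therefore $\sum_jv_jv_j^T\ge\eta^2\,\mathrm{Id}$, and $\mathbf w$ is regular.
\end{proof}

For $\delta\in\rr^N$, let $g^\delta$ be the composition of the first $N$ moves with each $\alpha_j$ replaced by $\alpha_j+\delta_j$. Regularity always refers to the unperturbed phases.

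\begin{lemma}\label{lem:osc}
There is $C_1\ge2$ for which the following holds with $B=e^{C_1N}$. Fix the phases and a regular $\mathbf w$. Let $p_i=w_i+(u_i,0)$ and $p_i'=w_i+(u_i',0)$, with $u_i,u_i'\in[0,1/B]$. Let $k_i,k_i'\in\ZZ^2$, with $|u_i-u_i'|\,|k_i'|\ge B^8$ for at least one $i$. Put
\[
\Phi(\delta)=\sum_{i=1}^n\big(k_i\cdot g^\delta(p_i)+k_i'\cdot g^\delta(p_i')\big).
\]
If $\delta$ is a centered Gaussian vector with covariance $B^{-10}\,\mathrm{Id}$, then $|\E e^{\ii\Phi(\delta)}|\le e^{-B}$.
\end{lemma}

\begin{proof}
Let $\Delta_i(\delta)$ be the average of $\partial_xg^\delta$ over the segment from $p_i$ to $p_i'$. Then $\Phi=\kappa\cdot\Gamma$, where
\[
\Gamma(\delta)=\big(g^\delta(p_i),\ \Delta_i(\delta)\big)_{i\le n},\qquad
\kappa=\big(k_i+k_i',\ (u_i'-u_i)k_i'\big)_{i\le n},
\]
and $|\kappa|\ge B^8$. Compare $\Gamma$ with $\Gamma_0(\delta)=(g^\delta(w_i),\partial_xg^\delta(w_i))_{i\le n}$.

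Increasing $\alpha_j$ displaces a point at time $j$ along $-A\nabla^\perp\sin(y-\alpha_j)$, where $\nabla^\perp=(\partial_y,-\partial_x)$. Since $g_j$ preserves area and orientation, at $\delta=0$ we have
\[
\partial_{\delta_j}g^\delta=-A\,Dg_N\,\nabla^\perp\varphi_j .
\]
So $\partial_{\delta_j}\Gamma_0(0)$ is obtained from the vectors $(\nabla^\perp\varphi_j,\partial_x\nabla^\perp\varphi_j)(w_i)$ by a block triangular matrix. That matrix does not depend on $j$, and its inverse has norm at most $e^{CN}$. Up to sign, the entries of these vectors are distinct entries of $\jet_{\mathbf w}\varphi_j$. Regularity therefore gives $|D\Gamma_0(0)^T\kappa|\ge e^{-CN}|\kappa|$. Also $\norm{D\Gamma(0)-D\Gamma_0(0)}\le e^{CN}/B$. For large $C_1$ we conclude that
\[
|\nabla\Phi(0)|\ge|\kappa|/B,\qquad \norm{D^2\Phi(\delta)}\le B|\kappa|\quad\text{for complex }|\delta|\le1/B .
\]

Write $\delta=\delta^\perp+\zeta v$, where $v$ is the unit vector along $\nabla\Phi(0)$ and $\delta^\perp\perp v$. Put $r=B^{-3}$ and $s=B^{-5}$. Except with probability $e^{-B^2}$, both $|\delta^\perp|$ and $|\zeta|$ are at most $r$. Fix such a $\delta^\perp$. On the rectangle $|\mathrm{Re}\,\zeta|\le r$, $0\le\mathrm{Im}\,\zeta\le s$, we have $\mathrm{Re}\,\partial_\zeta\Phi\ge|\kappa|/(2B)$. As $\Phi$ is real for real $\zeta$, it follows that $\mathrm{Im}\,\Phi\ge(\mathrm{Im}\,\zeta)|\kappa|/(2B)$.

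Move the Gaussian integral over $\zeta\in[-r,r]$ to the other three sides of the rectangle. The top contributes at most $e^{1/2-s|\kappa|/(2B)}\le e^{1/2-B^2/2}$. Each vertical side contributes at most $e^{1/2-B^4/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shear}]
Again it remains to verify \eqref{eq:ball}. Let $t=K'N$, with an integer $K'$ to be chosen. Realize the first $N$ moves as $g^\delta$, with $\delta$ as in Lemma \ref{lem:osc} and independent of everything else. This does not change their law, since the $\alpha_j$ are uniform. Let $F$ be the composition of the last $t-N$ moves.

Let $G$ be the event that the conclusion of Lemma \ref{lem:regular} holds and that the variable $Z$ of Theorem \ref{thm:bcg}, for the moves from $N$ on, is at most $e^N$. Then $\Prob(G)\to1$, and $G$ is independent of $\delta$. Fix an outcome in $G$, leaving only $\delta$ random.

Mollify $\psi_I$ to a function $\psi$ of mean zero with $|\psi|\le1$, $\norm{\psi-\psi_I}_1\le\tau/4$ and $\norm\psi_{C^2}\le m^C$. Put $b=\psi\circ F$. Then $\hat b(0)=0$ and $\sum_k|\hat b(k)|\le C\norm b_{C^2}\le e^{Ct}$. By Theorem \ref{thm:bcg},
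\[
\sum_{|k|\le B^{10}}|\hat b(k)|\le m^Ce^NB^{30}e^{-c_1(t-N)}\le\tau/4,
\]
if $K'$ is large enough in terms of $C_1$ and $c_1$. Let $b^\sharp$ be $b$ with these low frequencies removed. It is real and bounded by two. Define
\[
h(w)=\Psi(w)\,b^\sharp(g^\delta w),\qquad \bar h(w)=B\int_0^{1/B}h\big(w+(u,0)\big)\,du .
\]

On the event in \eqref{eq:ball} we have $|\int\bar h|=|\int h|>\tau/2$. So $|\bar h|>\tau/4$ on a set of measure at least $\tau/8$. Our choice of $n$ gives $(\tau/8)^n\ge e^{-N/64}\ge2e^{-N/32}$. Hence at least half of the $n$-tuples from this set are regular, and
\begin{equation}\label{eq:lowermoment}
\int_{\mathbf w\text{ regular}}\ \prod_{i=1}^n\bar h(w_i)^2\,d\mathbf w\ \ge\ \frac12\Big(\frac\tau8\Big)^n\Big(\frac\tau4\Big)^{2n}.
\end{equation}

We now bound the mean over $\delta$ of the integrand, for a fixed regular $\mathbf w$. The integrand is the average of $\prod_ih(p_i)h(p_i')$ over independent uniform $u_i,u_i'\in[0,1/B]$. The choices with $|u_i-u_i'|\le B^{-2}$ for \emph{every} $i$ have probability at most $(2/B)^n$, and contribute at most $(8/B)^n$.

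For any other choice, expand the $2n$ factors $b^\sharp$ in Fourier series. All frequencies exceed $B^{10}$, so Lemma \ref{lem:osc} applies to each term. The coefficients have absolute sum at most $e^{2Cnt}$. Since $B$ is exponential in $N$,
\[
\E\prod_{i=1}^n\bar h(w_i)^2\le(8/B)^n+e^{2Cnt-B}\le2\,(8/B)^n .
\]
Compare this with \eqref{eq:lowermoment}. By Markov's inequality, \eqref{eq:ball} holds with
\begin{equation}\label{eq:shearball}
p=4\Big(\frac{1024}{\tau^3B}\Big)^n\le e^{-nN}.
\end{equation}
Finally, $nN\ge c K^2m\log m$ for a constant $c>0$ depending only on $a$. Choose $K$ so that $p\le m^{-2m}$. Proposition \ref{prop:hash} applies with $t=K'N=O(\sqrt m\log m)$, and the theorem follows.
\end{proof}

\end{document}
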